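\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lift}{\mathcal{L}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\tskip}{{t_\mathrm{skip}}}
\newcommand{\dtan}{d_\mathrm{tan}}
\newcommand{\dtr}{d_\mathrm{tr}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}

\title{Convergence of equation-free methods at finite time scale
  separation: a short proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Implicit equation-free methods approximate the flow on an unknown
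  attracting manifold by matching the outputs of two microscopic
  simulations after a healing time. Sieber, Marschler and Starke showed
  that this approximation and its derivatives converge exponentially in
  the healing time, even if the time scale separation is finite. Their
  proof estimates the errors of the derivatives by induction on the
  order.

  We give a shorter proof, based on one change of coordinates. If one
  magnifies an exponentially small neighborhood of the end point of the
  slow trajectory, then both sides of the matching equation become small
  perturbations of the identity, in all derivatives at once. The known
  convergence rates follow from the chain rule when the magnification is
  undone.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many high-dimensional systems relax quickly toward a low-dimensional
invariant manifold $\C$ and then follow the flow on it. Equation-free
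methods \cite{K03} study this slow flow when one has a simulator
$M(t;\cdot)$ for the full system in $\R^D$, but no formula for $\C$. The
user supplies a \emph{lifting} $\lift$ from $\R^d$ to $\R^D$ and a
\emph{restriction} $\res$ from $\R^D$ to $\R^d$. All computations then
use the lift-evolve-restrict map
\[
  P(t;x)=\res(M(t;\lift(x))).
\]

\paragraph{Implicit time stepper with healing time}
The lifted point $\lift(x)$ is usually not on $\C$, so every simulation
begins with a fast transient. The implicit method lets this transient
decay for a \emph{healing time} $\tskip$. It approximates the slow
time-$\delta$ map by the solution $y=\Phi_\tskip(\delta;x)$ of
\begin{equation}\label{eq:implicit}
  P(\tskip;y)=P(\tskip+\delta;x).
\end{equation}
Two effects compete as $\tskip$ grows. The transient decays at the
transversal rate $\dtr$, while the conditioning of \eqref{eq:implicit}
may worsen at the tangential rate $\dtan$. Sieber, Marschler and Starke
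\cite{SMS18} showed that the $j$th derivative of $\Phi_\tskip$ has an
error of order $\exp(((2j+1)\dtan-\dtr)\tskip)$. This paper gives a
simpler proof of their theorem.

\section{Current state of analysis}
\label{sec:state}

\paragraph{Large time scale separation}
Gear, Zagaris \emph{et al}.\ \cite{G05,Z09} reduce the transient by
correcting the lifting (constrained runs). Vandekerckhove \emph{et
al}.\ \cite{V11} use implicit equations with a healing time, working in
the coordinates given by $\res$. Marschler \emph{et al}.\ \cite{M14}
proved convergence of the time stepper \eqref{eq:implicit} in slow-fast
systems. The error estimates in \cite{G05,Z09,M14} are for small ratios
$\dtan/\dtr$.

\paragraph{Finite time scale separation}
The only proof known to us that requires just $\dtan<\dtr$ is the one in
\cite[Appendix~A]{SMS18}. It solves \eqref{eq:implicit} by the
contraction principle in $\dom\lift$. It then differentiates the exact
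and the approximate equation and subtracts them. The first derivative is
treated separately. For higher orders the terms of Fa\`a di Bruno's
formula are split into telescoping sums and estimated by induction, each
with its own exponential rate. This bookkeeping takes up most of the
proof.

\paragraph{Rescaling}
We keep the contraction principle from \cite{SMS18}, but apply it in the
coordinates given by $\res$ (as used in \cite{V11}), magnified by a
factor of order $\exp(\dtan\tskip)$. Magnifying small balls along a
trajectory to make higher derivatives bounded is a familiar device, for
example in Pesin's theory \cite{P76} and in Yomdin's work on volume
growth \cite{Y87}. Our contribution is the observation that it makes
\eqref{eq:implicit} a regular perturbation problem, so that no induction
on errors is needed.

\subsection{Outline of results}
Section~\ref{sec:conv} states the assumptions and the theorem.
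Appendix~\ref{app:proof} contains the complete proof, which uses only
the chain rule, the contraction principle and the implicit function
theorem. The example in Section~\ref{sec:example} shows why the natural
neighborhoods shrink with $\tskip$, and Section~\ref{sec:discussion}
explains the exponent. Appendix~\ref{app:reading} is a supplement with no
counterpart in \cite{SMS18}. It treats a second possible reading of the
notation in the assumptions, and the main proof does not use it.

\section{Convergence at finite time scale separation}
\label{sec:conv}

Let $M$ be the flow of a smooth ODE $\dot u=f(u)$ in $\R^D$. Let $\C$ be
a compact $d$-dimensional $C^k$ manifold, $k\geq1$, which trajectories
can enter or leave only through its boundary $\partial\C$. (Our $k$ is
$k_{\max}$ in \cite{SMS18}.) For $t\in\R$ we write
\[
  \C_t=\{p\in\C:\ M(s;p)\in\C\setminus\partial\C
  \text{ for all $s$ between $0$ and $t$}\}.
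\]
Let $\mathcal U$ be an open neighborhood of $\C$, and let
$g:\mathcal U\to\C$ be the stable fiber projection \cite{F79}. The maps
$g$, $\res:\mathcal U\to\R^d$ and $\lift:\dom\lift\to\mathcal U$ are of
class $C^k$. We will differentiate $g$ only at points that it maps away
from $\partial\C$.

\begin{assumption}[Separation of time scales]\label{ass:rates}
  There are constants $C$ and $0<\dtan<\dtr$ such that
  \begin{align}
    \bigl\|\partial^j\bigl[M(t;\cdot)|_\C\bigr](p)\bigr\|
    &\leq C\exp(\dtan|t|)
    &&\text{for $1\leq j\leq k$, $t\in\R$, $p\in\C_t$,}\label{eq:tan}\\
    \bigl\|\partial_u^j\bigl[M(t;u)-M(t;g(u))\bigr]\bigr\|
    &\leq C\exp(-\dtr t)
    &&\text{for $0\leq j\leq k$, $t>0$, $g(u)\in\C_t$.}\label{eq:tr}
  \end{align}
\end{assumption}

\begin{assumption}[Transversality]\label{ass:trans}
  The map $\gamma=g\circ\lift$ is a $C^k$ diffeomorphism from
  $\dom\lift\subset\R^d$ onto $\C$. The map $\res|_\C$ is a $C^k$
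  diffeomorphism onto its image. We call its inverse $\iota$.
\end{assumption}

\paragraph{Meaning of the derivatives}
In \eqref{eq:tan} the derivatives are taken in a fixed chart of $\C$,
such as $\gamma$ or $\iota$. In \eqref{eq:tr} the whole bracket is
differentiated. The version of \eqref{eq:tr} in \cite{SMS18} has an
additional factor $\|u-g(u)\|$. We absorb it into $C$, which is possible
because $\dom\lift$ is compact and so $\mathcal U$ may be taken bounded.

This is the sense in which the proof in \cite{SMS18} uses the two
inequalities. The notation there could also be read as a comparison of
the derivatives of $M(t;\cdot)$ at the two points $u$ and $g(u)$. That
reading excludes even the simplest curved fibers. For example,
$\dot u_1=u_2^2$, $\dot u_2=-u_2$ has $g(u)=(u_1+u_2^2/2,0)$ and
satisfies \eqref{eq:tr} with $\dtr=1$, but the two Jacobians differ by
the non-decaying entry $u_2(1-\e^{-2t})$. Nevertheless,
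Appendix~\ref{app:reading} shows that the theorem of \cite{SMS18} holds
under that reading, too.

\paragraph{Coordinates on the slow manifold}
The exact slow flow in $\dom\lift$ and the exact counterpart of $P$ are
\[
  \Phi_*(\delta;\cdot)=\gamma^{-1}\circ M(\delta;\cdot)\circ\gamma,
  \qquad
  P_*(t;\cdot)=\res\circ M(t;\cdot)\circ\gamma.
\]
On $\gamma^{-1}(\C_t)$ the map $P_*(t;\cdot)$ is injective, with inverse
$\gamma^{-1}\circ M(-t;\cdot)\circ\iota$.

\begin{theorem}[Convergence of the implicit time stepper \cite{SMS18}]
  \label{thm:main}
  Let Assumptions~\ref{ass:rates} and~\ref{ass:trans} hold. Let
  $\dmax>0$, $c_\partial>0$ and $x\in\dom\lift$ satisfy
  \begin{equation}\label{eq:inside}
    \dist(M(t;\gamma(x)),\partial\C)\geq c_\partial
    \quad\text{for all $t\geq-\dmax$.}
  \end{equation}
  Then there are $t_0\geq\dmax$ and $C$ such that, for all $\tskip>t_0$
  and $|\delta|\leq\dmax$, equation \eqref{eq:implicit} has exactly one
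  solution $y=\Phi_\tskip(\delta;x)$ with $\gamma(y)\in\C_\tskip$. This
  solution is a $C^k$ function of the initial value near $x$, and
  \begin{equation}\label{eq:main}
    \|\partial_2^j\Phi_\tskip(\delta;x)-\partial_2^j\Phi_*(\delta;x)\|
    \leq C\exp(((2j+1)\dtan-\dtr)\tskip)
  \end{equation}
  for $0\leq j\leq k-1$. The constants $t_0$ and $C$ depend on $\dmax$
  and $c_\partial$, but not on $\tskip$ or $\delta$.
\end{theorem}

In \cite{SMS18} the solution is stated to be locally unique, and
\eqref{eq:main} is stated for $(2j+1)\dtan<\dtr$, where it implies
convergence. Our proof does not need this restriction on $j$.

\paragraph{Outline of proof of Theorem~\ref{thm:main}}
Let $\lambda\sim\exp(\dtan\tskip)$ and $\eps=\exp(-\dtr\tskip)$, so that
$\lambda\eps\to0$. We label both the initial value and the unknown $y$ by
the restrictions of the points at which their slow trajectories end. We
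center these labels at $P_*(\tskip+\delta;x)$, magnify them by $\lambda$,
and call them $\xi$ and $\eta$. The exact flow is then $\eta=\xi$, and
\eqref{eq:implicit} becomes
\[
  \eta+q_\tskip(\eta)=\xi+q_{\tskip+\delta}(\xi),
\]
where both maps $q$ are of order $\lambda\eps$ in $C^{k-1}$. Hence
$\eta-\xi$ is of order $\lambda\eps$ in $C^{k-1}$. Returning from $\eta$
to $y$ costs a bounded factor. Returning from $\xi$ to $x$ costs
$\lambda^2$ per derivative, which gives $\lambda^{2j+1}\eps$. The details
are in Appendix~\ref{app:proof}.

\section{Example: a linear flow with nonlinear restriction}
\label{sec:example}

Consider $\dot u_1=\alpha u_1$, $\dot u_2=-\dtr u_2$ with
$\alpha=\pm\dtan$ and $\C=[-1,1]\times\{0\}$, where $g$ projects
vertically. Choose $\lift(x)=(x,1)$ and $\res(u)=\psi(u_1+u_2)$ with
$\psi(s)=s+s^2/4$. Then $P(t;y)=\psi(\e^{\alpha t}y+\e^{-\dtr t})$. At
$x=0$ we have $\Phi_*(\delta;0)=0$ and
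\[
  \Phi_t(\delta;0)=(\e^{-\dtr\delta}-1)\,\e^{-(\alpha+\dtr)t}.
\]
For $\alpha=-\dtan$ this attains the rate in \eqref{eq:main} for $j=0$.

For $\alpha=\dtan$, equation \eqref{eq:implicit} has a second solution
$y=-(4+o(1))\e^{-\dtan t}$, whose slow trajectory leaves $\C$. This
solution also tends to $0$, so uniqueness cannot hold in a ball of fixed
radius. Moreover,
\[
  \partial_2^2P_*(t;0)=\tfrac12\e^{2\dtan t},\qquad
  \partial_2(P-P_*)(t;0)=\tfrac12\e^{(\dtan-\dtr)t}.
\]
The proof in \cite{SMS18} works in a fixed ball and bounds these two
quantities by $O(\e^{\dtan t})$ and $O(\e^{-\dtr t})$. So it needs
adjustment if $\res$ is nonlinear or if nearby trajectories leave $\C$.
The rescaled coordinates take care of both points.

\section{Discussion}
\label{sec:discussion}

\paragraph{Origin of the exponent}
Suppose that \eqref{eq:tan} holds with a rate $\dtan^+\geq0$ for $t>0$
and a rate $\dtan^-\geq0$ for $t<0$. The magnification in
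Appendix~\ref{app:proof} only has to compensate for the backward flow, so
we may take $\lambda=\exp(\dtan^-(\tskip+\dmax))$. The forward rate enters
only in the last application of the chain rule, where each derivative
then costs $\lambda\exp(\dtan^+\tskip)$. The same proof therefore needs
only $\dtan^-<\dtr$, and gives \eqref{eq:main} with the rate
$(j+1)\dtan^-+j\dtan^+-\dtr$. The factor $2j+1$ is the case of equal
rates. We do not claim that it is optimal for $j\geq1$.

\section{Conclusion}

In magnified coordinates at the end of the healing time, the implicit
equation-free time stepper is a quotient of two near-identity maps. Its
existence and all error estimates of \cite{SMS18} follow from this fact.

\appendix
\section{Proof of Theorem~\ref{thm:main}}
\label{app:proof}

Write $t=\tskip$, let $\tau$ stand for either $t$ or $t+\delta$, and put
\[
  \lambda=\exp(\dtan(t+\dmax)),\qquad \eps=\exp(-\dtr t),
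\]
so that $\lambda\eps\to0$ as $t\to\infty$. All $O(\cdot)$ terms are
uniform in large $t$ and in $|\delta|\leq\dmax$, and $\|\cdot\|_m$ is the
$C^m$ norm. If $F$ is bounded in $C^k$ and $v,e$ are bounded in
$C^{k-1}$, then
\begin{equation}\label{eq:lip}
  \|F\circ(v+e)-F\circ v\|_{k-1}=O(\|e\|_{k-1}),
\end{equation}
because this difference equals $\int_0^1\partial F(v+se)\,e\,\mathrm ds$.
(The segments must lie in the domain of $F$.)

Let $E_\tau(y)=M(\tau;\lift(y))-M(\tau;\gamma(y))$ be the transient.
Assumption~\ref{ass:rates} and the chain rule give, on
$\gamma^{-1}(\C_\tau)$ and on its image under $P_*(\tau;\cdot)$,
\begin{align}
  \partial^j[P_*(\tau;\cdot)^{\pm1}]&=O(\lambda^j)&&(1\leq j\leq k),
  \label{eq:Pbound}\\
  \partial^jE_\tau&=O(\eps)&&(0\leq j\leq k).\label{eq:Ebound}
\end{align}
For \eqref{eq:Pbound} note that each term in the $j$th derivative has at
most $j$ factors coming from the flow on $\C$, each of order $\lambda$.

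\paragraph{Step 1: Magnified coordinates}
There is a $\rho>0$ with the following property. If the trajectory of
$p\in\C$ keeps distance $c_\partial$ from $\partial\C$ between the times
$0$ and $s$, then
\begin{equation}\label{eq:tube}
  \iota(w)\in\C_s\quad\text{whenever}\quad
  \|w-\res(p)\|\leq\rho\exp(-\dtan|s|).
\end{equation}
Indeed, by compactness this ball lies in the interior of $\res(\C)$ if
$\rho$ is small. Until the first of the trajectories starting from it
reaches $\partial\C$, the bound \eqref{eq:tan} with $j=1$ applies on the
whole ball and keeps all of them within $O(\rho)$ of the trajectory of
$p$. So for small $\rho$ none of them reaches $\partial\C$.

By \eqref{eq:inside} we may apply \eqref{eq:tube} to
$p=M(t+\delta;\gamma(x))$ and $s=-\tau$. Thus, with $w=P_*(t+\delta;x)$,
the maps
\[
  U(\xi)=\iota(w+\xi/\lambda),\qquad
  S_\tau(\xi)=P_*(\tau;\cdot)^{-1}(w+\xi/\lambda)
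\]
are defined on the ball $B=\{\|\xi\|\leq\rho\}$, and
$\gamma(S_\tau(B))\subset\C_\tau$. Each $S_\tau$ is a diffeomorphism onto
its image, and
\[
  S_{t+\delta}(0)=x,\qquad
  \Phi_*(\delta;\cdot)\circ S_{t+\delta}=S_t,\qquad
  M(\tau;\gamma(S_\tau(\xi)))=U(\xi).
\]
The scaling cancels the growth in \eqref{eq:Pbound}, so
\begin{equation}\label{eq:bounded}
  \|U\|_k=O(1),\qquad\|S_\tau\|_k=O(1),\qquad
  \|E_\tau\circ S_\tau\|_k=O(\eps).
\end{equation}

\paragraph{Step 2: Existence and uniqueness}
Since $\res(U(\xi))=w+\xi/\lambda$, we have
\[
  \lambda\,[P(\tau;S_\tau(\xi))-w]=\xi+q_\tau(\xi),\qquad\text{where}\quad
  q_\tau=\lambda\,[\res\circ(U+E_\tau\circ S_\tau)-\res\circ U].
\]
By \eqref{eq:lip} and \eqref{eq:bounded},
\begin{equation}\label{eq:q}
  \|q_\tau\|_{k-1}=O(\lambda\eps).
\end{equation}
Also $\partial q_\tau\to0$ uniformly, even if $k=1$, because
$\partial\res$ is uniformly continuous near $\C$ and
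\[
  \partial q_\tau=[\partial\res(U+E_\tau\circ S_\tau)-\partial\res(U)]\,
  \partial\iota(w+\xi/\lambda)+O(\lambda\eps).
\]
Choose $t_0$ so that $\|q_\tau\|\leq\rho/4$ and
$\|\partial q_\tau\|\leq1/2$ on $B$ for $t>t_0$. For the initial value
$S_{t+\delta}(\xi)$ with $\|\xi\|<\rho/2$ and the unknown $y=S_t(\eta)$,
equation \eqref{eq:implicit} reads
\begin{equation}\label{eq:fix}
  \eta=\xi+q_{t+\delta}(\xi)-q_t(\eta).
\end{equation}
The right-hand side is a contraction in $\eta$ from $B$ into its
interior. So \eqref{eq:fix} has a unique solution $\eta=\sigma(\xi)$ in
$B$, and $\sigma$ is $C^k$ by the implicit function theorem.

There is no other solution $y$ with $\gamma(y)\in\C_t$. For any such $y$,
\eqref{eq:implicit} and \eqref{eq:Ebound} give
$\lambda[P_*(t;y)-w]=\xi+O(\lambda\eps)$. This lies in $B$ if $t_0$ is
large, so $y\in S_t(B)$.

\paragraph{Step 3: Error estimate for all orders}
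Differentiating \eqref{eq:fix} expresses the derivatives of $\sigma$ up to
order $k-1$ as polynomials in $(I+\partial q_t(\sigma))^{-1}$, which has
norm at most $2$, and in derivatives of $q_t$ and $q_{t+\delta}$ up to
order $k-1$. Hence $\|\sigma\|_{k-1}=O(1)$. Now \eqref{eq:fix} and
\eqref{eq:q} give $\|\sigma-\id\|_{k-1}=O(\lambda\eps)$, and
\eqref{eq:lip} gives
\[
  \|S_t\circ\sigma-S_t\|_{k-1}=O(\lambda\eps).
\]
Near $x$ we have
\[
  \Phi_t(\delta;\cdot)-\Phi_*(\delta;\cdot)
  =(S_t\circ\sigma-S_t)\circ S_{t+\delta}^{-1},\qquad
  S_{t+\delta}^{-1}=\lambda\,[P_*(t+\delta;\cdot)-w].
\]
By \eqref{eq:Pbound}, the $i$th derivative of $S_{t+\delta}^{-1}$ is
$O(\lambda^{i+1})$, and hence $O(\lambda^{2i})$, for $i\geq1$. So by the
chain rule the $j$th derivative of the composition is
$O(\lambda\eps\cdot\lambda^{2j})$ for $0\leq j\leq k-1$. This is
\eqref{eq:main}.\qed

\section{Supplement: the other reading of the assumptions}
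\label{app:reading}

Let $A_j(u)=(\partial_2^jM)(\tau;u)$ denote the full derivative in $\R^D$
at time $\tau$. The second reading mentioned in Section~\ref{sec:conv}
replaces \eqref{eq:tan} and \eqref{eq:tr}, over the same ranges of orders,
times and points, by
\begin{align}
  \|A_j(p)[v_1,\dots,v_j]\|&\leq C\exp(\dtan|\tau|)
  \quad\text{for unit vectors $v_i$ tangent to $\C$ at $p$,}
  \label{eq:tan2}\\
  \|A_j(u)-A_j(g(u))\|&\leq C\exp(-\dtr\tau)\,\|u-g(u)\|.\label{eq:tr2}
\end{align}
The estimate \eqref{eq:Ebound} is then no longer immediate for $j\geq1$.
We recover it after a local reparametrization of the lifting.

\begin{proposition}
  With \eqref{eq:tan2} and \eqref{eq:tr2} in place of \eqref{eq:tan} and
  \eqref{eq:tr}, Theorem~\ref{thm:main} holds for all $j\leq k-1$ with
  $(2j+1)\dtan<\dtr$.
\end{proposition}

\begin{proof}
We keep the notation of Appendix~\ref{app:proof}.

\emph{The bound \eqref{eq:Pbound} persists.} It suffices to show that
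$\phi^s=\Phi_*(s;\cdot)$ satisfies
$\partial^j\phi^s=O(\e^{j\dtan|s|})$. For $j=1$ this is \eqref{eq:tan2},
and for $|s|\leq1$ it follows from compactness. Let $j\geq2$, assume the
bound for lower orders, and write $s=nh$ with $1/2\leq|h|\leq1$. Then
$D_m=\partial^j\phi^{mh}(y)$ satisfies $D_0=0$ and
$D_{m+1}=\partial\phi^h(\phi^{mh}(y))D_m+O(\e^{j\dtan m|h|})$. Hence
\[
  D_n=O\Bigl(\sum_{m<n}\e^{\dtan(n-m)|h|}\e^{j\dtan m|h|}\Bigr)
  =O(\e^{j\dtan|s|}).
\]
So \eqref{eq:tube}, the bounds on $U$ and $S_\tau$, and the bound
$\|q_\tau\|_0=O(\lambda\eps)$ remain valid.

\emph{Reparametrization.} For $p\in\C_\tau$ let $\Pi_p=\partial g(p)$,
which is a projection onto the tangent space of $\C$. Insert $u=p+sv$ into
\eqref{eq:tr2} at order $j-1$, divide by $s$ and let $s\to0$. This gives
$A_j(p)[v-\Pi_pv,\cdot\,]=O(\eps\|v\|)$. As $A_j$ is symmetric,
\eqref{eq:tr2} and \eqref{eq:tan2} yield, for $p=g(u)\in\C_\tau$ and
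$1\leq j\leq k$,
\begin{equation}\label{eq:proj}
  A_j(u)=A_j(p)[\Pi_p\,\cdot,\dots,\Pi_p\,\cdot]+O(\eps)=O(\lambda).
\end{equation}
The matrix $\Lambda_y=\partial(\gamma^{-1}\circ g)(\gamma(y))$ has the
same kernel as $\Pi_{\gamma(y)}$, and $\Lambda_y\partial\gamma(y)=I$. So
the equations
\[
  \Lambda_y[\gamma(h_y(z))-\gamma(y)]=\Lambda_y[\lift(z)-\lift(y)],
  \qquad h_y(y)=y,
\]
define a $C^k$ map $h_y$ near $y$. Its derivatives at $y$ depend
continuously on $y$, and those of order at most $k-1$ are $C^1$ in $y$.
The derivatives of $\lift$ and $\gamma\circ h_y$ at $y$ agree after
applying $\Pi_{\gamma(y)}$. Hence \eqref{eq:proj} gives, for
$\gamma(y)\in\C_\tau$,
\begin{equation}\label{eq:jet}
  \partial^j[M(\tau;\cdot)\circ\lift-M(\tau;\cdot)\circ\gamma\circ h_y](y)
  =O(\eps)\qquad(0\leq j\leq k).
\end{equation}

Let $K$ be the compact set of all $y$ whose forward slow trajectory keeps
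distance $c_\partial$ from $\partial\C$. It contains $x$ and
$y_*=\Phi_*(\delta;x)$. We prove two facts for $y\in K$, by taking
$\tau=t\to\infty$.

\emph{(i) The matrix $\partial h_y(y)=\Lambda_y\partial\lift(y)$ is
invertible.} Put $u=\lift(y)$ and $p=\gamma(y)$. Near $u$ the fiber
$g^{-1}(p)$ is a manifold with tangent space $\ker\partial g(u)$ at $u$.
For $u'$ in this manifold, integrate \eqref{eq:proj} along a path in it
from $u$ to $u'$ to obtain
\[
  A_1(p)\Pi_p(u'-u)=M(t;u')-M(t;u)+O(\eps)=O(\eps).
\]
By \eqref{eq:tan2} in backward time, $\Pi_p(u'-u)=O(\lambda\eps)$, so this
vector is zero. Hence $\ker\partial g(u)\subset\ker\Pi_p$, and the two
kernels are equal because both have dimension $D-d$. Since
$\partial g(u)\partial\lift(y)$ is injective, so is
$\Lambda_y\partial\lift(y)$.

\emph{(ii) If $1\leq j\leq k-1$ and $(2j+1)\dtan<\dtr$, then $h_y$ agrees
with the identity to order $j$ at $y$.} Fix $\theta>0$ with
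$(2j+1+j\theta)\dtan<\dtr$. For $z$ close to $y$, choose $t$ so that
$r=\|z-y\|$ equals $\lambda^{-2-\theta}$. As $\lambda^2r\to0$,
\eqref{eq:tube} covers the forward trajectories starting within $O(r)$ of
$\gamma(y)$, and the backward trajectories starting within $O(\lambda r)$
of $M(t;\gamma(y))$. Taylor's formula with \eqref{eq:jet} and
\eqref{eq:proj}, combined with \eqref{eq:tr2} at order $0$, gives
\[
  M(t;\gamma(h_y(z)))-M(t;\gamma(z))=O(\eps+\lambda r^{j+1}).
\]
Flowing backward, we get
$h_y(z)-z=O(\lambda\eps+\lambda^2r^{j+1})=o(r^j)$.

\emph{Conclusion.} As in Step~2, the solutions of \eqref{eq:implicit} with
$\gamma(y)\in\C_t$ are the points $y=S_t(\eta)$ with $\eta\in B$ and
$\eta+q_t(\eta)=q_{t+\delta}(0)$. Each satisfies $\eta=O(\lambda\eps)$,
and hence $y-y_*=O(\lambda\eps)$. So by (i), $h_y$ is invertible near $y$,
with uniform bounds.

Fix such a solution. Replace $\lift$ by $\lift\circ h_y^{-1}$ on the left
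of \eqref{eq:implicit} and by $\lift\circ h_x^{-1}$ on the right, keeping
$\gamma$ and $S_\tau$. By \eqref{eq:jet}, the new transients satisfy
\eqref{eq:Ebound} at $y$ and at $x$, respectively. The derivative
estimates of Steps~2 and~3 are pointwise, so they apply at these points.
In particular, the new map $\hat q_t$ has a small derivative at $\eta$.
Since $\id+q_t=(\id+\hat q_t)\circ S_t^{-1}\circ h_y\circ S_t$ near
$\eta$, the determinant of $I+\partial q_t(\eta)$ is nonzero and has the
sign of $\det\partial h_{y_*}(y_*)$. This sign is the same for all
solutions. The Brouwer degree of $\id+q_t$ on $B$ at the value
$q_{t+\delta}(0)$ is $1$, because $\|q_\tau\|\leq\rho/4$. So there is
exactly one solution, and it is $C^k$ in the initial value.

Step~3 now gives \eqref{eq:main} for
$h_y\circ\Phi_t(\delta;\cdot)\circ h_x^{-1}$ in place of
$\Phi_t(\delta;\cdot)$. In particular, the derivatives of this map at $x$
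are bounded up to order $j$. By (ii) at $x$ and $y_*$, and since
$y-y_*=O(\lambda\eps)$, the derivatives of $h_x$ at $x$ and of $h_y$ at
$y$ differ from those of the identity by $O(\lambda\eps)$ up to order $j$.
Removing $h_x$ and $h_y$ therefore adds an error $O(\lambda\eps)$, which
proves \eqref{eq:main}.
\end{proof}

\end{document}
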